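\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}[thm]{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbf{G}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Separation of variables in polynomial maps\\ from the torus to compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide whether all trigonometric polynomials in two variables with values in a compact connected Lie group are products of polynomials in one variable, for each group without factors of type $A_2$ or $G_2$.
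This solves the factorization problem for orthogonal and for quaternionic unitary matrices of all sizes.

\smallskip

\noindent{\bf Keywords}: matrix factorization, loop group, paraunitary matrix, congruence subgroup, amalgam

\noindent{\bf 2020 MSC}: 22E67, 15A23, 20G44, 42A05
\end{abstract}

We determine when a polynomial family of rotations depending on two angles can always be assembled from constant rotations and uniform ones.
For one angle such decompositions are classical \cite{Pot,PS}.
For two angles the problem arose in the design of filter banks \cite{LV}, and again for quantum walks \cite{Far}.
There are non-factorable $2\times2$ examples \cite{VL,Park,Nem}, and we know of no published positive answer for a nonabelian compact group without restrictions on the degree.
In contrast, for split groups of rank at least $2$, where unipotent factors are available, factorization is a theorem of Suslin and his successors \cite{Sus,Sta}.

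Let $\T\subset\C$ be the unit circle and $G$ a compact connected Lie group.
A map $\T^d\to G$ is \emph{polynomial}, if its entries in a faithful unitary representation are Laurent polynomials.
It is \emph{elementary}, if it is a finite product of constant maps and continuous homomorphisms $\T^d\to G$.

\begin{mainthm}\label{main}
Assume that the Lie algebra of $G$ has no simple ideals of type $A_2$ or $G_2$. Then the following conditions are equivalent:
\begin{itemize}
\item[(E)] each polynomial map $\T^2\to G$ is elementary;
\item[(S)] each polynomial map $\T^2\to G$ has the form $f_1(x)g_1(y)\cdots f_s(x)g_s(y)$, where $f_i,g_i\colon\T\to G$ are polynomial;
\item[(R)] the Lie algebra of $G$ has no simple ideals of rank $1$.
\end{itemize}
\end{mainthm}

Thus (E) and (S) hold for $\SO(n)$ exactly when $n\ne3,4$, and for the quaternionic unitary group $\Sp(n)$ exactly when $n\ne1$.
They hold for all simple groups of rank at least $3$, including $F_4,E_6,E_7,E_8$.
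The implications (E)$\Rightarrow$(S)$\Rightarrow$(R) are true for any $G$.
We do not know whether (E) or (S) holds for $\SU(3)$ and $G_2$, and we give no bound on the number of factors.

The proof of (R)$\Rightarrow$(E) goes as follows.
We first factorize over the field of rational functions in $y$ (Lemma~\ref{one}), which creates finitely many poles.
To remove them, we make a Kac--Moody group over the Laurent series at these poles act on cosets of the elementary subgroup.
The action is glued from actions of groups of rank $2$ by the Curtis--Tits theorem, and then the theorem for split groups applies.
The main difficulty is the continuity of these actions (Lemma~\ref{thick}), which plays the part of the dilation lemma of Quillen and Suslin.
We derive it from generation properties of congruence subgroups (Lemmas~\ref{unitary} and~\ref{spin}).
These are proved by moving vectors on spheres, an idea going back to Kneser's work on arithmetic spin groups \cite{Kne}.

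We use the following notation.
Put $A=\C[y^{\pm1}]$ and $K=\C(y)$.
The bar conjugates the coefficients and inverts the variables; $A_\R$ and $K_\R$ consist of the bar-invariant elements, and $|f|^2:=f\bar f$.
Inequalities refer to values on $\T$.
A \emph{point} is a number $z$ with $0<|z|<1$.
For a finite nonempty set $Z$ of points put
$$
p=\prod_{z\in Z}(y-z),\quad \rho=p\bar p,\quad A_Z=A[1/\rho],\quad O=\prod_{z\in Z}\C[[y-z]],\quad L=O[1/p].
$$
By the Fej\'er--Riesz theorem, each nonnegative $f\in\rho^{2n}A_\R$ equals $|a|^2$ for some $a\in\rho^nA$.
If $f>0$, then $a/\rho^n$ can be taken without zeros in the closed unit disc.

Embed $G$ in a special unitary group, and let $\G$ be its complexification.
For a bar-invariant algebra $B$ put $G(B)=\{g\in\G(B):\bar g^{\,T}g=1\}$.
Elements of $G(K)$ are bounded on $\T$, and their poles are symmetric with respect to $\T$.
So $G(K)$ is the union of the groups $G(A_Z)$, and an element having no pole at any point lies in $G(A)$.
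Put
$$G[n]=\{g\in G(A):g\equiv1\bmod\rho^n\},\qquad n\ge1.$$
This is the intersection of $G(A_Z)$ with the kernel of $\G(O)\to\G(O/p^n)$.
Hence the groups $G[n]$ form a base of neighborhoods of $1$ for the $p$-adic topology on $G(A_Z)\subset\G(L)$.

\begin{lem}\label{jets}
Prescribe jets of finite order at finitely many points.
Then the elements $t\in A_\R$ with these jets are uniformly dense among continuous real functions on $\T$.
For each nonzero nonnegative $f\in A_\R$ one of them satisfies $t^2\le f$.
\end{lem}

\begin{proof}
Let $Z$ contain the points and $n$ exceed the orders.
Take $t_0\in\bar p^{\,n}A$ with the given jets.
All the elements of $t_0+\bar t_0+\rho^nA_\R$ have these jets, and they are dense because $\rho>0$.
For the last assertion, let $f_0$ be a product of powers of $|y-\zeta|^2$ over the zeros $\zeta\in\T$ of $f$, such that $f_0^2/f$ is bounded.
Take $t=f_0t_1$, where $t_1$ is small and has suitable jets.
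\end{proof}

Applying this to real and imaginary parts, we can prescribe the jets of $a$ and $\bar a$ independently for a small $a\in A$.
Write $Q(a,b)=\left(\begin{smallmatrix}a&-\bar b\\ b&\bar a\end{smallmatrix}\right)$.

\begin{lem}\label{dense}
If $G$ is simply connected, then $G(A)$ is dense in $\G(O)$, and $G(A_Z)$ is dense in $\G(L)$.
\end{lem}

\begin{proof}
Both $\G(O)$ and $\G(L)$ are generated by root subgroups, so we may assume $G=\SU(2)$.
Consider the image of $G(A)$ in $\SL_2(O/p^n)$.
For $s\in O^\times$ take a small $a$ with $a\equiv s$ and $\bar a\equiv s^{-1}\bmod p^{2n}$.
Then $1-|a|^2=|b|^2$ with $b\in\rho^nA$, and the image of $Q(a,b)$ is $\diag(s,s^{-1})$.
Next take a small $b$ with $b\equiv1$ and $\bar b\equiv0\bmod p^n$, and find $a$ with $|a|^2=1-|b|^2$.
Up to a diagonal factor, the image of $Q(a,b)$ is lower unitriangular with a unit below the diagonal.
The units of $O$ are squares and generate $O$ additively.
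Conjugating by diagonal matrices and by $Q(0,1)$ and multiplying, we thus get all unitriangular matrices, which generate $\SL_2(O/p^n)$.
For the second assertion conjugate in addition by the powers of $Q(p/\bar p,0)$.
\end{proof}

Let $(N,V)$ be one of the pairs
$$(\Spin(4),\R^4),\quad(\Spin(6),\R^6),\quad(\SU(3),\C^3),\quad(\Sp(2),\mathbb{H}^2).$$
A \emph{polynomial vector} is an element $v\in V\otimes_\R A_\R$.
Its value $v(z)\in V\otimes_\R\C$ is a complex vector for the first two pairs, a vector together with a covector for the third, and a $4\times2$ matrix for the last.
Call this value \emph{primitive}, if respectively the vector is nonzero, both the vector and the covector are nonzero, or the matrix has rank $2$.
For this it suffices that $|v|^2(z)\ne0$, or that $|v_i|^2(z)\ne0$ for some coordinate $v_i$.
The form $|v|^2$ has nonzero differential at primitive values.
By Witt's theorem and linear algebra, the complexification $\mathbf N(\C)$ is transitive on the primitive values with any given $|v|^2$, zero included.

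\begin{lem}\label{move}
Let polynomial vectors $v,v'$ be primitive at all points, $|v|^2=|v'|^2$, and $v\equiv v'\bmod\rho^n$. Then $v'\in N[n]v$.
\end{lem}

\begin{proof}
View $V$ as a complex space with scalars on the right, fix a unit vector $e$, and write $|v|^2=|c|^2$ with $c\in A$.
By Witt's theorem for Hermitian forms, $v$, $v'$, $ec$ lie in one orbit of $N(K)$; for $V=\R^{2l}$ use the subgroup $\SU(l)$.
Take $g\in N(K)$ with $gv=v'$.

The stabilizer $N_e$ is $\Spin(3)$, $\Spin(5)$, $\SU(2)$, or $\Sp(1)$, and so is simply connected.
For $V=\C^3,\mathbb{H}^2$ it is also the stabilizer of $ec$.
For $V=\R^{2l}$ it is taken to the stabilizer of $ec$ by conjugation with the similitude $c$.
In all cases we get an isomorphism $\iota\colon N_e\to N_v$ of algebraic groups over $K_\R$.
Take a finite set $Z'\supset Z$ such that $g$ and $\iota$ are regular at all other points.

By the remarks before the lemma, $(\gamma,w)\mapsto(w,\gamma w)$ is a smooth surjection onto the variety of pairs of primitive values of equal norm.
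So for $z\in Z'$ Hensel's lemma gives $\gamma_z\in\mathbf N(\C[[y-z]])$ such that $\gamma_zv=v'$, and $\gamma_z\equiv1\bmod(y-z)^n$ if $z\in Z$.
By Lemma~\ref{dense} there is $s\in N_e(A_{Z'})$ arbitrarily close to $\iota^{-1}(g^{-1}\gamma_z)$ at each $z\in Z'$.
Then $g\iota(s)$ lies in $N[n]$ and takes $v$ to $v'$.
\end{proof}

The transitivity on primitive values of zero norm fails for $(\SU(2),\C^2)$.
This is what keeps the types $A_2$ and $G_2$ out of our reach.

\begin{lem}\label{unitary}
Let $M=\SU(4)$ or $\Sp(3)$, and let $N,N'$ be the stabilizers of the first and the last basis vector.
Then the group $H$ generated by $N[n]$ and $N'[n]$ contains $M[6n]$.
\end{lem}

\begin{proof}
Write vectors as $(c,a,b)$, where $c$ and $b$ are the first and the last coordinate, and put $e=(1,0,0)$.
It suffices to show that $ge\in He$ for each $g\in M[6n]$, because the stabilizer of $e$ in $M[n]$ is $N[n]$.

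Over $O$, rotate $e$ in the real plane of the first two coordinates, and then in that of the second and the last ones, both times with sine $\rho^n$ and cosine in $1+pO$.
Then annihilate the second coordinate by one more rotation in the first plane.
We arrive at $(c_0,0,\rho^{2n})$, where $c_0=\sqrt{1-\rho^{4n}}\in1+pO$, and all three rotations are congruent to $1$ modulo $p^n$.
By Lemma~\ref{dense} there is $h_0\in H$ such that
$$v=(c,a,b):=h_0ge\qquad\text{and}\qquad v'=(c',a',b'):=h_0e$$
are congruent to $(c_0,0,\rho^{2n})$ modulo $p^{6n}$.

There are finitely many points with $|c|^2(z)=0$.
They lie outside $Z$, and $(a,b)$ has norm $1$ there.
By Lemma~\ref{dense}, an element of $N[6n]$ can have arbitrary values at these points.
Applying a suitable one to $v$, we make $b$ vanish at them.
Now $(c,a)$ is primitive at all points, and the congruence is preserved. Do the same for $v'$.

Put $f=(1-|b|^2)(1-|b'|^2)$.
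By Lemma~\ref{jets} take $t\in A_\R$ such that $t^2\le f$, $t\equiv c_0\bmod p^{6n}$, and $t(z)=2$ at each point outside $Z$ where $f|b|^2|b'|^2$ vanishes.
Both $1-t^2-|b|^2$ and $1-t^2-|b'|^2$ are nonnegative and divisible by $\rho^{6n}$.
So there are unit polynomial vectors
$$w=(t,a_1,b),\qquad w'=(t,a_1',b'),\qquad a_1\equiv a_1'\equiv0\bmod\rho^{3n}.$$
The vector $(t,a_1)$ is primitive at all points, because its norm $1-|b|^2$ is nonzero wherever $t=0$.
The vector $(a_1,b)/\rho^{2n}$ is congruent to $(0,1)$ modulo $\rho^n$, hence primitive on $Z$.
It is primitive at the other points as well, because $|b|^2\ne0$ wherever $1-t^2=0$.
The same holds for $w'$.
Lemma~\ref{move} gives $w\in N'[n]v$, $w'\in N[n]w$, and $v'\in N'[n]w'$. Thus $ge\in He$.
\end{proof}

\begin{lem}\label{spin}
Let $M=\Spin(2l+1)$, where $l=2$ or $3$, act on the vectors $(c,b,a)\in\R\oplus\C\oplus\C^{l-1}$.
Let $N=\Spin(2l)$ and $S=\Spin(3)$ be the subgroups acting on $(b,a)$ and on $(c,b)$.
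Then the group $H$ generated by $N[n]$ and $S[n]$ contains $M[6n+3]$.
\end{lem}

\begin{proof}
Put $e=(1,0,0)$ and identify $S$ with $\SU(2)$ so that $Q(\sigma,\tau)e=(|\sigma|^2-|\tau|^2,2\bar\sigma\tau,0)$.
First we construct, for any $k\ge1$ and $0<\varepsilon<1$, an element $h\in S[k]$ such that
\begin{equation}\label{h}
he=(\kappa,\rho^k\nu,0),\qquad h^{-1}e=(\kappa,\rho^k\nu',0),\qquad|\kappa|\le\varepsilon,
\end{equation}
where $1-\kappa$ has order exactly $2k$ on $Z$, the product $\nu\nu'$ is coprime to $\rho$, and $\nu$ is coprime to $\bar\nu$.

Take $t\in A_\R$ close to $1/\sqrt2$ with $t\equiv1-\rho^{2k}\bmod\rho^{2k+1}$, and put $\sigma=t+i\delta\rho^{2k+1}$ with a small $\delta>0$.
Then $\sigma$ is coprime to $\bar\sigma$, and $(1-|\sigma|^2)/\rho^{2k}$ is positive and congruent to $2$ modulo $\rho$.
Write this quotient as $|\tau|^2$, where $\tau$ has no zeros in the closed disc.
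Then $h=Q(\sigma,\rho^k\tau)$ is as required.
Indeed, $\nu=2\bar\sigma\tau$ and $\nu'=-2\sigma\tau$, while $\tau$ is coprime both to $\bar\tau$ and to $\sigma$.

Put $m=2n+1$ and take $g\in M[3m]$. Again it suffices to show that $ge\in He$.
Let $h_0$ be given by \eqref{h} with $k=n+1$, and put
$$v=(c,b,a):=h_0ge,\qquad v'=(c',b',0):=h_0e.$$
Then $v\equiv v'\bmod\rho^{3m}$, and $v'(z)\ne\pm e$ for all $z\in\C^\times$ with $\rho(z)\ne0$.
Let us achieve the latter for $v$ too.
Take $h_1$ as in \eqref{h} with $k=3m$, and denote its data by $\kappa_1,\nu_1$.
Comparing orders on $Z$ we see that $c\ne\pm\kappa_1$.
The equality $v(z)=\pm h_1(z)e$ is possible only at the finitely many zeros of $c^2-\kappa_1^2$.
Conjugation of $h_1$ by a constant diagonal matrix multiplies $\nu_1$ by an arbitrary $\zeta\in\T$.
Each of those zeros with $\rho(z)\ne0$ gives the equality for at most two values of $\zeta$.
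Choose another value and replace $v$ by $h_1^{-1}v$.

In particular, now $1-c^2$ and $1-c'^2$ exceed $100\varepsilon^2$ on $\T$ for some $\varepsilon>0$.
Take $h$ as in \eqref{h} with this $\varepsilon$ and $k=n$.
Since $\nu$ and $\bar\nu$ are coprime, $\mathrm{Re}(\eta\bar\nu)=1$ for some $\eta\in A$.
Adding to $\eta$ an element of $i\nu A_\R$, we make $\mathrm{Im}(\eta/\nu)$ so small that $|\eta|\le2/|\nu|\le4\rho^n$.
By Lemma~\ref{jets} take $b_1\equiv b'\bmod\rho^{2m}$ with $|b_1|\le\varepsilon$, and put
$$b_1'=b_1+(c-c')\kappa\eta/\rho^n.$$
Then $b_1'\equiv b'\bmod\rho^{2m}$ and $|b_1'|\le9\varepsilon$.
So $1-c^2-|b_1|^2$ and $1-c'^2-|b_1'|^2$ are positive and divisible by $\rho^{2m}$.
We get unit polynomial vectors
$$w=(c,b_1,a_1),\qquad w'=(c',b_1',a_1'),\qquad a_1\equiv a_1'\equiv0\bmod\rho^m,$$
which have equal scalar products with $he$ by the choice of $b_1'$.
We may assume that $w,w'$ differ from $\pm e,\pm he$ at all points outside $Z$.
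Indeed, a coincidence is possible only where $c$ or $c'$ equals $\pm1$ or $\pm\kappa$.
These points are finite in number, by comparison of orders on $Z$, and do not depend on $b_1$.
At each of them only finitely many values of $b_1$ are forbidden, and Lemma~\ref{jets} lets us avoid those.

Let $\pi$ be the orthogonal projection along $e$.
The vectors $\pi v,\pi w,\pi w',\pi v'$ divided by $\rho^{n+1}$ are primitive at all points and congruent modulo $\rho^n$.
The same is true for $\pi h^{-1}w$ and $\pi h^{-1}w'$ divided by $\rho^n$; here we use \eqref{h} and the congruences $w\equiv e\bmod\rho^{n+1}$, $w\equiv w'\bmod\rho^m$.
Lemma~\ref{move} gives $w\in N[n]v$, $w'\in hN[n]h^{-1}w$, and $v'\in N[n]w'$. Thus $ge\in He$.
\end{proof}

In the next three lemmas $G$ is simply connected, and its root system $\Phi$ is irreducible of rank $r$ and distinct from $A_1,A_2,G_2$.
If all the roots have the same length, we call them short.
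Let $\varphi_\alpha\colon\SU(2)\to G$ be the root homomorphisms, extended to the complexifications.
The images of those with $\alpha$ short generate $G$, because each long root is a sum of two short ones.

Put $\Gamma=G(A_Z[x^{\pm1}])$.
A \emph{coweight} $\lambda$ is a homomorphism from the root lattice to $\mathbb Z$.
For $u\in A_Z[x^{\pm1}]$ with $u\bar u=1$, the corresponding element of the adjoint torus gives an automorphism $u^\lambda$ of $\Gamma$, and
$$u^\lambda\varphi_\alpha(m)=\varphi_\alpha(dmd^{-1}),\qquad d=\diag(u^{\lambda(\alpha)},1).$$
Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\alpha_0$ the lowest root.
Put $\varphi_i=\varphi_{\alpha_i}$ for $i>0$, and $\varphi_0=x^\lambda\varphi_{\alpha_0}$, where $\lambda(\alpha_0)=1$.
The following is the usual Iwasawa decomposition, cf.~\cite{PS}.

\begin{lem}\label{one}
For $F=\C$ or $K$ the group $G(F[x^{\pm1}])$ is generated by the subgroups $M_i=\varphi_i(\SU(2)(F))$, where $0\le i\le r$.
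\end{lem}

\begin{proof}
Let $B\subset\G(F[x])$ consist of the elements whose value at $x=0$ lies in the standard Borel subgroup.
The group $\G(F[x^{\pm1}])$ has a Tits system with the minimal parabolic subgroups $P_i=\varphi_i(\SL_2(F))B$, and is generated by them \cite{Mor}.
By the Fej\'er--Riesz theorem each vector in $F^2$ is proportional to a unit one, so $P_i=M_iB$.
Since $BP_j=P_j$, each element of $\G(F[x^{\pm1}])$ is a product of elements of the $M_i$ and one element $b\in B$.
If $\bar b^{\,T}b=1$, then $b$ is also polynomial in $x^{-1}$, with the value at infinity in the opposite Borel subgroup.
Hence $b=\prod_{i>0}\varphi_i(\diag(t_i,t_i^{-1}))$, where $t_i\in F$ and $t_i\bar t_i=1$.
\end{proof}

We also need the Blaschke--Potapov factorization \cite{Pot}: for $B=A$ or $A_Z$, the group $\U(2)(B)$ is generated by $\SU(2)$ and the matrices $d=\diag(u,1)$ with $u\in B$, $u\bar u=1$.
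Moving all $d$-s to the right and taking determinants, we see that $\SU(2)(B)$ is generated by the subgroups $d\SU(2)d^{-1}$.

Let $\Pi\subset\Gamma$ be the group generated by $G$ and the homomorphisms from $\T^2$ to the maximal torus.
It is invariant under all $x^\lambda$ and $y^\lambda$.
Indeed, a short root $\alpha$ takes the value $1$ on some coroot, so these automorphisms act on $\varphi_\alpha(\SU(2))$ as conjugations by elements of $\Pi$.
Lemma~\ref{one} with $F=\C$ and $y$ in place of $x$ now gives
\begin{equation}\label{pi}
x^\lambda G(A)\subset\Pi\qquad\text{for each coweight }\lambda.
\end{equation}

A \emph{section} is an irreducible root system $\Psi$ obtained by intersecting $\Phi$ with a linear subspace.
Its base extends to a base of $\Phi$, and the corresponding subgroup $G_\Psi$ is simply connected.
A \emph{block} is a section of rank $\min(r,3)$.
Blocks have type $A_3$, $B_3$, $C_3$, or $B_2$, and each section of smaller rank lies in a block.
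Call a subgroup of $\Gamma$ \emph{thick}, if for each block $\Psi$ and each coweight $\lambda$ it contains $x^\lambda G_\Psi[n]$ for some $n$.
By \eqref{pi} the group $\Pi$ is thick.

\begin{lem}\label{thick}
Conjugation by elements of $\varphi_i(\SU(2)(A_Z))$, where $0\le i\le r$, takes thick subgroups to thick ones.
\end{lem}

\begin{proof}
First consider conjugation by $m\in\varphi_\alpha(\SU(2)(A_Z))$, where $\alpha$ is any short root. Fix a block $\Psi$.
We claim that there are sections $\Psi_k\subset\Psi$ of corank $1$, not containing $\alpha$, such that for each $n$ the group generated by all $G_{\Psi_k}[n]$ contains some $G_\Psi[n']$.
We may assume $\alpha\in\Psi$, since otherwise the sections found for any short root of $\Psi$ will do.
We use the standard coordinates $\epsilon_i$ and the transitivity of the Weyl group on short roots.

Case 1: $\Psi$ has type $A_3$ or $C_3$.
Let $\alpha$ be the difference of the first and the last $\epsilon_i$, and apply Lemma~\ref{unitary}.

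Case 2: $\Psi$ has type $B_2$.
Let $\alpha=\epsilon_2$ and apply Lemma~\ref{spin}.
Here $S$ corresponds to the root $\epsilon_1$, and $N$ is the product of the subgroups corresponding to $\epsilon_1\pm\epsilon_2$.

Case 3: $\Psi$ has type $B_3$.
Let $\alpha=\epsilon_3$. Apply Lemma~\ref{spin}, and then Lemma~\ref{unitary} to $N=\Spin(6)=\SU(4)$.
We get two sections of type $A_2$ consisting of long roots.
The group $S$ is covered by the section spanned by $\epsilon_1,\epsilon_2$. The claim is proved.

Let $H$ be thick and $\lambda$ a coweight.
By the claim, to prove that $mHm^{-1}$ is thick it suffices to check that
\begin{equation}\label{conj}
m^{-1}\bigl(x^\lambda G_{\Psi_k}[n]\bigr)m\subset H\qquad\text{for large }n.
\end{equation}
Let $\Theta$ be the intersection of $\Phi$ with the span of $\Psi_k$ and $\alpha$.
If $\Theta$ is reducible, then its components are $\Psi_k$ and $\{\pm\alpha\}$.
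So $m$ commutes with the group in brackets, and \eqref{conj} holds.
Otherwise $\Theta$ is a block.
A base of $\Psi_k$ extends to a base of $\Theta$ by a root $\beta$ at an end of the Dynkin diagram.
In $A_3,B_3,C_3,B_2$ the coefficients of short roots at the ends of the diagram are $0,\pm1$.
Thus $\beta$ enters $\alpha$ with coefficient $\pm1$, and there is a coweight $\mu$ equal to $\lambda$ on $\Psi_k$ and vanishing on $\alpha$.
The left side of \eqref{conj} lies in $x^\mu(m^{-1}G_\Theta[n]m)$.
This is contained in $H$ for large $n$, because conjugation by $m$ is continuous on $G_\Theta(A_Z)$.

So conjugations by short root subgroups preserve thickness, and hence so do conjugations by constants.
The automorphisms $x^\lambda$ preserve it by definition.
The automorphisms $u^\lambda$ with $u\in A_Z$ preserve it because they commute with all $x^\mu$ and are homeomorphisms of each $G_\Psi(A_Z)$.
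By the Blaschke--Potapov factorization, each conjugation in the statement is a composition of these automorphisms.
\end{proof}

\begin{lem}\label{simple}
We have $G(A[x^{\pm1}])=\Pi$.
\end{lem}

\begin{proof}
Take $g\in G(A[x^{\pm1}])$.
By Lemma~\ref{one}, for a suitable $Z$ it is a product of elements of the groups $\varphi_i(\SU(2)(A_Z))$.
Let $\Omega\subset\Gamma/\Pi$ be the set of cosets with thick stabilizers.
It contains the coset $\omega=\Pi$, and these groups act on it by Lemma~\ref{thick}.
We need to prove that $g\omega=\omega$.

For $0\le i<j\le r$ let $G_{ij}$ be the simply connected compact group with the simple roots $\alpha_i,\alpha_j$.
The maps $\varphi_i,\varphi_j$ extend to a homomorphism $\varphi_{ij}$ defined on $\G_{ij}$.
If the two roots are orthogonal, it is $\varphi_i\times\varphi_j$.
Otherwise they form a base of a section, and $\varphi_{ij}$ is the inclusion followed by some $x^\lambda$.
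In both cases each thick subgroup contains some $\varphi_{ij}(G_{ij}[n])$.

The two copies of $\SU(2)(A_Z)$ generate a subgroup $E_{ij}$ of $\G_{ij}(L)$, dense by Lemma~\ref{dense}.
We have just seen that it acts on $\Omega$ with open stabilizers.
If $U\subset E_{ij}$ is an open subgroup and $U^{\mathrm{cl}}$ its closure in $\G_{ij}(L)$, then $E_{ij}/U=\G_{ij}(L)/U^{\mathrm{cl}}$.
Therefore the action extends to an action of $\G_{ij}(L)$ with open stabilizers.
By density, the resulting action of the $i$-th copy $\SL_2(L)_i$ does not depend on the pair containing $i$.
By Lemma~\ref{dense} and \eqref{pi}, the subgroup $\SL_2(O)_i$ fixes $\omega$.

We get an action on $\Omega$ of the amalgam $\mathcal G(L)$ of the groups $\G_{ij}(L)$ along the subgroups $\SL_2(L)_i$.
Generators belonging to different points of $Z$ commute, so $\mathcal G(L)$ is the product of the analogous amalgams over the fields $\C((y-z))$.
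Over such a field the amalgam is the simply connected affine Kac--Moody group, by the Curtis--Tits theorem of Abramenko and M\"uhlherr \cite{AM}; see also \cite[Corollary~1.2]{All}.
That group is a central extension of the Laurent polynomial loop group by the multiplicative group \cite[Chapter~7]{Mar}.
Explicitly, the kernel of $\mathcal G(L)\to\G(L[x^{\pm1}])$ consists of the elements
$$
c(t)=\prod_{i=0}^r\diag(t^{n_i},t^{-n_i})_i,\quad t\in L^\times,\qquad\text{where }n_0=1,\ \ \sum_i n_i\alpha_i^\vee=0.
$$

Our factorization of $g$ gives a lift $g_1\in\mathcal G(L)$ with $g_1\omega=g\omega$.
On the other hand, $\G(\C[x^{\pm1},y^{\pm1}])$ is generated by unipotent root elements, since $\G$ is simply connected and simple of rank at least $2$ \cite{Sta}.
A root element with the parameter $ax^k$, where $a\in A$, is conjugate to an element of some $\varphi_i(\SL_2(A))$ by a product of the elements $\varphi_j(Q(0,1))$.
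This is because each real affine root is equivalent to a simple one under the affine Weyl group.
Hence $g$ has a second lift $g_2$, which is a product of elements of the groups $\SL_2(O)_i$ and so fixes $\omega$.

Write $g_1=c(t)g_2$ and $t=us$, where $s\in O^\times$ and $u$ is a product of integer powers of the factors $(y-z)/(1-\bar zy)$, $z\in Z$.
The element $c(s)$ fixes $\omega$.
Since $u\in A_Z$ and $u\bar u=1$, the element $c(u)$ acts as $\prod_i\varphi_i(Q(u^{n_i},0))=1\in\Gamma$.
Thus $g\omega=c(u)c(s)g_2\omega=\omega$.
\end{proof}

For rank $1$ we need an example which remains non-factorable when cancellation of degrees is allowed.
As is usual for such examples, cf.~\cite{Nem}, the obstruction is read off the leading coefficient.

\begin{lem}\label{example}
Some polynomial map $\T^2\to\SU(2)$ is not a product of polynomial maps to $\U(2)$ each depending only on $x$ or only on $y$.
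\end{lem}

\begin{proof}
Put $q=(1+2y)/3$ and $s=|q|^2\le1$.
Write $1-s^2=\xi^2+\eta^2$ with $\xi,\eta\in A_\R$.
Since $s(-1/2)=0$, we may assume $\eta(-1/2)\ne0$.
For $x=e^{i\theta}$ put
$$a=1-(1-\cos\theta)s(s-i\eta),\qquad b=q^2\bigl(\sin\theta+i(1-\cos\theta)\xi\bigr).$$
A direct computation gives $|a|^2+|b|^2=1$.

Suppose that $Q(a,b)$ is a product as in the statement.
By the Blaschke--Potapov factorization it equals $x^kc_0D^{k_1}c_1\cdots D^{k_l}c_l$, where $D=\diag(x,1)$ and $c_j\in\U(2)(A)$.
Take $l$ minimal. Then all $k_j\ne0$, and $c_1,\dots,c_{l-1}$ have no zero entries.
Indeed, a unitary $2\times2$ matrix with a zero entry is diagonal or antidiagonal, and the adjacent powers of $D$ could be merged.
Hence the leading coefficient in $x$ is $c_0P_1c_1\cdots P_lc_l\ne0$, where the $P_j$ are coordinate projections.
Its first column is a multiple of a column $(e_1,e_2)$ of $c_0$.

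Taking the coefficients of $x$ in $a$ and $b$, we find
$$\frac{e_2}{e_1}=\frac{-iq(1+\xi)}{\bar q(s-i\eta)}.$$
This function vanishes at $y=-1/2$.
It has a pole at $y=-2$, where $\bar q=0$ and $\xi^2=1-\eta^2\ne1$.
So both $e_2$ and $\bar e_1$ vanish at $-1/2$, which contradicts $e_1\bar e_1+e_2\bar e_2=1$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
Let $\widetilde G\to G$ be a finite connected covering group.
Each polynomial map $\T^d\to G$, multiplied by a suitable homomorphism, has a polynomial lift to $\widetilde G$.
Indeed, the fundamental group of a maximal torus surjects onto $\pi_1(G)$, so the map can be made trivial on $\pi_1$.
Then the pullback of the complexified covering to $(\C^\times)^d$ is trivial and has an algebraic section.
This section takes $\T^d$ to the preimage of $G$, which is $\widetilde G$.

(R)$\Rightarrow$(E).
Take $\widetilde G$ to be a product of circles and simply connected simple groups.
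A Laurent polynomial of modulus $1$ is a constant times a monomial, and the simple factors are covered by Lemma~\ref{simple}.

(E)$\Rightarrow$(S).
A homomorphism $\chi$ equals $\chi(x,1)\chi(1,y)$.

(S)$\Rightarrow$(R).
An ideal of rank $1$ gives homomorphisms $\SU(2)\to G\to\SO(3)$ whose composition is the standard covering.
If (S) holds, then the image in $\SO(3)=\mathrm{PU}(2)$ of the map from Lemma~\ref{example} is a product of polynomial maps in one variable.
Each of those has a polynomial lift to $\U(2)$, by the first paragraph and because homomorphisms $\T\to\mathrm{PU}(2)$ lift.
The product of the lifts differs from the initial map by a scalar Laurent polynomial of modulus $1$, that is, by a constant times a monomial.
This contradicts Lemma~\ref{example}.
\end{proof}

\end{document}
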